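\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DPT}{\textsf{2DPT}}
\newcommand{\RPT}{\textsf{2RPT}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lend}{{\vdash}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\edge}[1]{\mathrel{\overset{#1}{\rule[0.5ex]{1.6em}{0.4pt}}}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}}

\title{Reversible Transducers over Infinite Words\\ by Sorted Traversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dartois, Gastin, Germerie Guizouarn, Govind and Krishna proved that every
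deterministic two-way parity transducer over infinite words is equivalent to a
reversible one. Their proof passes through streaming string transducers whose
states are merging forests, a two-head outline construction, and a composition
theorem.

We give a short, self-contained proof that uses one device twice: the depth-first
traversal of a forest of sets in which siblings are sorted by size. The proof
also gives a better bound. For $n$ states and $k$ parity conditions over $\ell$
colors, the reversible transducer has $O(2^n n^{2n})$ states instead of
$O(\ell^{2kn}(2n)^{4n+1})$.
\end{abstract}

\section{Introduction}

A transducer is a finite automaton that writes while it reads. If its head moves
in both directions, it can copy or mirror parts of its input. Over finite words,
the deterministic machines of this kind compute exactly the MSO-definable
functions~\cite{EH01}. Feeding the output of one such machine to another is
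delicate, because a left move of the second forces the first to undo a step.

This difficulty disappears for \emph{reversible} transducers, whose
configurations have at most one successor and at most one predecessor. Dartois,
Fournier, Jecker and Lhote~\cite{DFJL17} showed that they compose by a product
construction, and that over finite words every deterministic two-way transducer
has a reversible equivalent of exponential size. Their proof uses a pass that
starts from the right end of the input, so it does not apply to infinite words.

Over infinite words, deterministic two-way transducers were related to streaming
string transducers (SST) in~\cite{CD22} and shown closed under composition
in~\cite{CDFW23}. Reversibility was obtained by Dartois, Gastin, Germerie
Guizouarn, Govind and Krishna~\cite{DGGGK24}, for machines with a conjunction of
parity conditions. They first build a copyless SST whose states are colored
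forests describing how partial runs merge. These forests are extended, trimmed
and contracted at each letter, and counted with Cayley's formula. The SST is then
split into a one-way machine and a reversible one. The one-way machine is made
reversible by two synchronized heads that outline its tree of runs, and the two
machines are composed.

In this paper we prove the same theorem from one observation. A depth-first
traversal is always reversible, and \emph{if the nodes are suitable sets, sorting
siblings by size makes the traversal meet the relevant nodes in the right order}.
We use it twice.
\begin{enumerate}
\item We describe a configuration by the set of states from which it is reached
  within a given prefix of the input. This set can only grow along a run, so a
  sorted traversal lists the transitions of the run in chronological order. The
  traversal needs a look-behind, namely the behavior of the transducer on the
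  prefix to the left of the head. It never needs to know how runs merge.
\item We supply the look-behind by traversing the sets of behaviors that contain
  the true one. The singleton is the least of these sets, so a sorted traversal
  meets it first. One head is enough.
\end{enumerate}
The resulting machine emits the transitions of the original run one after the
other. It therefore inherits outputs and colors directly, and its size does not
depend on the acceptance condition.

The proof invokes no earlier theorem, but it borrows several ideas. Depth-first
search of configuration trees is due to Sipser~\cite{Sip80} and was used for
reversibility in~\cite{KW97,LMT00}. Behaviors come from
Shepherdson~\cite{She59}, and the removal of look-behind goes back to Hopcroft
and Ullman~\cite{HU67}. The plan of annotating the input and then traversing a
forest is that of~\cite{DFJL17,DGGGK24}. Our traversal is the one they apply to
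the registers of an SST, and the substitution that ends
Section~\ref{sec:behind} is a special case of their composition. Cutting runs at
their merging points appears in~\cite{AC10,DJR16}, and the vertices of the
merging forests of~\cite{DJR16} are already sets of states. Reversible
transducers are drawn as diagrams of wires in~\cite{NNP23,PP24}. What we add is
to admit all candidate sets, whether or not they are of use, and to sort them by
size. This replaces both the merging forests and the two-head outline.

\step{Organization of the Paper}
Section~\ref{sec:prelim} defines transducers and wirings.
Section~\ref{sec:main} states the main theorem and derives it from three
constructions. Section~\ref{sec:rev} turns a wiring into a reversible transducer,
Section~\ref{sec:behind} removes the look-behind, and Section~\ref{sec:run}
builds the wiring that lists the run.

\section{Preliminaries}\label{sec:prelim}

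\subsection*{Two-way Parity Transducers}

We use the model of~\cite{DGGGK24}. A \emph{deterministic two-way parity
transducer} (\DPT) is a tuple $T=(Q,A,\Delta,q_0,\chi,B,\lambda)$. Its states
$Q=Q^+\uplus Q^-$ are \emph{forward} or \emph{backward}, and $q_0\in Q^+$. The
set of transitions $\Delta\subseteq Q\times(A\uplus\{\lend\})\times Q$ contains
at most one $(p,a,q)$ for each pair $(p,a)$. Transitions on the endmarker $\lend$
lead from $Q^-$ to $Q^+$. The map $\lambda\colon\Delta\to B^*$ gives the outputs,
and $\chi$ is a finite set of coloring functions $c\colon\Delta\to\mathbb N$. We
call $T$ \emph{reversible} (a \RPT) if $\Delta$ also contains at most one
$(p,a,q)$ for each pair $(a,q)$.

Let $w=a_1a_2\cdots\in A^\omega$ and $a_0=\lend$. A \emph{configuration} $(p,j)$
means that $T$ is in state $p$ at \emph{position} $j$, about to read $a_j$. A
transition $(p,a_j,q)$ takes it to $(q,j+1)$ if $q\in Q^+$, and to $(q,j-1)$ if
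$q\in Q^-$.\footnote{In~\cite{DGGGK24} the head lies between letters. The
configuration written $\lend u\,p\,v$ there is $(p,|u|+1)$ for forward $p$ and
$(p,|u|)$ for backward $p$.}
\emph{The run} on $w$ is the maximal computation from $(q_0,1)$. It is
\emph{unbounded} if it visits every position $j\ge1$. By determinism, an
unbounded run never repeats a configuration.

The word $w$ is in the domain of $\sem T$ if the run is unbounded, the least
color that it sees infinitely often is even for each $c\in\chi$, and its output
is infinite. This output is then $\sem T(w)$.

A \emph{record of $T$ on $w$} is the sequence of transitions of the run if the
run is unbounded, and is any finite word over $\Delta$ otherwise.

\subsection*{Wirings}

A wiring is a reversible machine drawn without directions. It has an input
alphabet $C$, a label alphabet $\Gamma$, a finite set $V$ of \emph{wires}, and a
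\emph{start wire} $v_0$. Each wire has a \emph{left port} and a \emph{right
port}. For each symbol of $C\uplus\{\lend\}$, the wiring has a \emph{tile}: a set
of pairwise disjoint undirected edges between ports, each labeled by a word of
$\Gamma^*$. An unspecified label is empty. The tile of $\lend$ uses only right
ports, and does not use the right port of $v_0$.

An input $c_1c_2\cdots$, with $c_0=\lend$, defines a graph on
$V\times\mathbb N$. We say that the vertex $(v,j)$ has \emph{level} $j$. The
edges are obtained by laying the tiles side by side: \emph{tile $j$} is a copy of
the tile of $c_j$, with the left port of each wire $v$ placed at $(v,j-1)$ and
its right port at $(v,j)$. Every vertex has degree at most two, and $(v_0,0)$ has
degree at most one. The component of $(v_0,0)$ is therefore a simple path
starting there, which we call \emph{the path} of the wiring. The concatenation of
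its labels is the \emph{trace} of the wiring on this input.

\subsection*{Traversals}

Our wirings traverse ordered forests. Their nodes are pairs $(r,j)$, where $r$
belongs to a finite set of \emph{names} and $j$ is a level. There may also be
leaves labeled by letters of $\Gamma$. Each name $r$ gets two wires, $r\dn$ and
$r\up$.

Consider a list $\gamma_0r_1\gamma_1\cdots r_p\gamma_p$, where the $r_i$ are
names and $\gamma_i\in\Gamma^*$. To \emph{attach} it to a name $r$ in a tile is
to add the edges
\[
 r\dn\edge{\gamma_0}r_1\dn,\qquad
 r_1\up\edge{\gamma_1}r_2\dn,\qquad\dots,\qquad
 r_p\up\edge{\gamma_p}r\up,
\]
or the single edge $r\dn\edge{\gamma_0}r\up$ if $p=0$. The ports of $r$ are taken
on one side of the tile, and those of $r_1,\dots,r_p$ on the other. Suppose that
we attach one list to each name on one side, and that no name occurs twice in
these lists taken together. Then the edges are pairwise disjoint.

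Think of the list as the children of $r$. The edges are then exactly the moves of
the depth-first traversal: the vertex $(r\dn,j)$ stands for entering the node
$(r,j)$, the vertex $(r\up,j)$ stands for leaving it, and labeled leaves are read
in passing. Whenever we sort a list by size, ties are broken by an order fixed in
advance.

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
From a \DPT\ $T$ with $n$ states, $k$ coloring functions and $\ell$ colors, one
can construct a \RPT\ $S$ with $\sem S=\sem T$ that has at most
$2^{n+5}(n+1)^{2n}$ states, $k$ coloring functions and $\ell$ colors.
\end{theorem}

This bound is $O(2^nn^{2n})$. It is at most $32\,(2n)^{3n}$, so it implies the
bound $O(\ell^{2kn}(2n)^{4n+1})$ of~\cite{DGGGK24} for all $k\ge0$ and
$\ell\ge1$.

The proof passes through annotated inputs. Given a morphism
$\varphi\colon A^*\to M$ to a finite monoid and a word $w=a_1a_2\cdots$, we write
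\[
 g_j=\varphi(a_1\cdots a_j),\qquad
 w^\varphi=(g_0,a_1)(g_1,a_2)(g_2,a_3)\cdots\in(M\times A)^\omega .
\]

\begin{proof}
Theorem~\ref{thm:run} gives a morphism $\varphi$ to a monoid of size
$m\le(n+1)^n$, and a wiring with at most $2^{n+3}$ wires whose trace on
$w^\varphi$ is a record of $T$ on $w$. By Theorem~\ref{thm:behind}, a wiring with
at most $2m^2\cdot2^{n+3}$ wires has the same trace on $w$ itself.
Theorem~\ref{thm:rev} turns it into the required \RPT, with two states per wire.
\end{proof}

\section{From Wirings to \RPT}\label{sec:rev}

To follow the path of a wiring, a transducer only has to remember a wire and a
direction.

\begin{theorem}\label{thm:rev}
Let $T$ be a \DPT\ with $k$ coloring functions and $\ell$ colors. Suppose that a
wiring with $N$ wires has, on every $w\in A^\omega$, a trace that is a record of
$T$ on $w$. Then one can construct a \RPT\ $S$ with $\sem S=\sem T$ that has $2N$
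states, $k$ coloring functions and $\ell$ colors.
\end{theorem}

\begin{proof}
We may assume $\Delta\neq\emptyset$.

\step{Construction}
Each wire $v$ gives a forward state $(v,+)$ and a backward state $(v,-)$. The
initial state is $(v_0,+)$. The machine enters the tile of the letter it reads
through the left port of $v$ in state $(v,+)$, and through the right port of $v$
in state $(v,-)$. It follows the edge at this port, if there is one. The new
state is $(v',+)$ if the edge ends at the right port of $v'$, and $(v',-)$ if it
ends at the left port of $v'$. In particular, transitions on $\lend$ lead from
backward to forward states.

If the edge is labeled $t_1\cdots t_p\in\Delta^*$, the output is
$\lambda(t_1)\cdots\lambda(t_p)$. For each $c\in\chi$, the color is
$\min_i c(t_i)$ if $p>0$, and $\max c(\Delta)$ if $p=0$.

\step{Reversibility}
The source and target states of a transition name the two ends of an edge. The
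edges of a tile are disjoint, so each end determines the other.

\step{Correctness}
Place the configuration $((v,+),j)$ at the vertex $(v,j-1)$, and $((v,-),j)$ at
$(v,j)$. The run of $S$ then follows the path of the wiring.

If the run of $T$ is bounded, the trace is finite. So is the output of $S$, and
$w$ is in neither domain. Otherwise the trace is infinite. The path is then
infinite and simple, so the run of $S$ is unbounded. Its labels cut the run of
$T$ into finite factors, hence the two outputs are equal. Let $b$ be the least
$c$-color that $T$ sees infinitely often. All but finitely many factors receive a
color at least $b$, and infinitely many receive $b$. Thus $S$ and $T$ agree on
every parity condition.
\end{proof}

\section{Removing the Look-behind}\label{sec:behind}

We now show that a wiring can do without the annotation. A first traversal finds
the elements $g_0,g_1,\dots$ in turn, and we insert the tiles of the given wiring
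along its path.

\begin{theorem}\label{thm:behind}
Let $\varphi\colon A^*\to M$ be a morphism to a monoid of size $m$, and let $W$
be a wiring over $M\times A$ with $N$ wires. One can construct a wiring $W'$ over
$A$, with at most $2m^2N$ wires, whose trace on every $w$ is the trace of $W$ on
$w^\varphi$.
\end{theorem}

\begin{proof}
Let $\XX$ be the family of the sets $\{g\in M\mid gh=h'\}$, for $h,h'\in M$. It
has at most $m^2$ members and contains all singletons (take $h=1$). It is closed
under the operations
\[
 X\mapsto Xa^{-1}=\{g\in M\mid g\varphi(a)\in X\}\qquad(a\in A),
\]
which replace $h$ by $\varphi(a)h$ and preserve inclusion.

\step{The traversal}
We define a wiring $P$ whose names are the members of $\XX$. In the tile of $a$,
attach to each $Y$ on the left the list of all $X\in\XX$ with $Xa^{-1}=Y$, sorted
by size. Let $X_1=\{1\},X_2,\dots,X_p$ be the members of $\XX$ that contain $1$,
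sorted by size. In the tile of $\lend$, join $X_i\up$ to $X_{i+1}\dn$ for
$1\le i<p$. The start wire is $\{1\}\dn$.

On input $w$, the path $\pi$ of $P$ is the depth-first traversal of the ordered
forest with roots $(X_1,0),\dots,(X_p,0)$, in which the parent of $(X,j)$ is
$(Xa_j^{-1},j-1)$. This forest is infinite, so $\pi$ need not visit all of it.

\begin{claim}\label{cl:first}
The path $\pi$ reaches every level $j$, and does so first at the vertex
$z_j=(\{g_j\}\dn,j)$. It visits no vertex $(\{g\}\dn,j)$ with $g\neq g_j$.
\end{claim}

\begin{proof}[Proof of the claim]
We have $g_j\in X$ if and only if $g_{j-1}\in Xa_j^{-1}$. By induction, level $j$
of the forest consists of the $(X,j)$ with $g_j\in X$. This proves the second
assertion.

Next, if $X\subsetneq X'$ both occur at level $j$, then $(X,j)$ precedes $(X',j)$
in the ordered forest. For roots and for siblings, this is because they are
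sorted by size. Otherwise their parents are distinct, hence strictly included in
the same direction, and we conclude by induction on $j$. So $(\{g_j\},j)$ is the
first node of level $j$. Until it reaches level $j$, the path $\pi$ coincides
with the traversal of the finite forest formed by levels $0,\dots,j$. That
traversal does reach level $j$, and does so by entering its first node.
\end{proof}

In the tile of $a$, call the edge at the left port of $\{g\}\dn$ the
\emph{$(g,a)$-slot}. Its other end is a right port or the left port of
$\{g\}\up$, so different pairs give different slots. By Claim~\ref{cl:first},
$\pi$ visits $z_0,z_1,\dots$ in this order. It leaves $z_j$ through the
$(g_j,a_{j+1})$-slot of tile $j+1$, and it uses no other slots.

\step{Construction of $W'$}
The wires of $W'$ are the pairs of a wire of $P$ and a wire $v$ of $W$. For a
port $x$ of $P$, write $(x,v)$ for the corresponding port of $W'$. Each edge
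$\{x,y\}$ of a tile of $P$ is replaced as follows.
\begin{itemize}
\item If it is the $(g,a)$-slot, with $x$ the left port of $\{g\}\dn$, we replace
  it by a copy of the tile of $(g,a)$ in $W$. The left port of each $v$ is placed
  at $(x,v)$ and its right port at $(y,v)$.
\item Otherwise we replace it by the $N$ unlabeled edges $\{(x,v),(y,v)\}$.
\end{itemize}
In the tile of $\lend$, the right ports of the wires $(\{1\}\dn,v)$ are still
free, and we place on them a copy of the tile of $\lend$ in $W$. The start wire
is $(\{1\}\dn,v_0)$. Since the edges of each tile of $P$ are disjoint, so are
those of each tile of $W'$.

\step{Correctness}
In the graph of $W'$ on $w$, consider the vertices lying above $\pi$. No edge
leaves this set, because $\pi$ is a component of the graph of $P$. On this set we
find the tiles of $W$ for $\lend,(g_0,a_1),(g_1,a_2),\dots$, in this order. The
right port of each $v$ in one of these tiles is joined to the left port of $v$ in
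the next by a finite unlabeled path, possibly of length zero. Contracting these
paths gives the graph of $W$ on $w^\varphi$, with the same start vertex. The
traces are therefore equal.
\end{proof}

\section{From \DPT\ to Wirings}\label{sec:run}

It remains to list the transitions of the run, given a look-behind. They will be
the leaves of a second forest of sets. This time the parent of a node lies one
level to its right.

\begin{theorem}\label{thm:run}
From a \DPT\ $T$ with $n$ states, one can construct a morphism
$\varphi\colon A^*\to M$ with $|M|\le(n+1)^n$ and a wiring $W$ over $M\times A$
with at most $2^{n+3}$ wires such that, for every $w$, the trace of $W$ on
$w^\varphi$ is a record of $T$ on $w$.
\end{theorem}

\step{Behaviors}
The \emph{behavior} $\varphi(u)$ of a word $u\in A^*$ is a partial map from $Q$
to $Q$. Start $T$ in state $q$, on the first letter of $u$ if $q$ is forward and
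on the last letter if $q$ is backward. Then $\varphi(u)(q)$ is the state in which
$T$ first leaves $u$, if it does. This state is forward exactly when $T$ leaves
on the right. The behavior of the empty word is the identity.

A computation inside $uv$ splits into computations inside $u$ and inside $v$, so
$\varphi(uv)$ can be computed from $\varphi(u)$ and $\varphi(v)$. Hence
$M=\varphi(A^*)$ is a computable monoid with at most $(n+1)^n$ elements, and
$\varphi$ is a morphism onto it.

\step{Signatures}
Fix an input $w$. For $q\in Q$ and $j\ge0$, let $\rho_j(q)$ be the sequence of
configurations of $T$ from $(q,j)$ up to, but excluding, the first one at
position $j+1$. If position $j+1$ is never reached, $\rho_j(q)$ is the whole
computation, finite or infinite.

Let $s$ be a new symbol and $E=Q\uplus\{s\}$. If $j\ge1$ and $(q,j)$ is the first
configuration of the run at position $j$, we put $\rho_j(s)=\rho_j(q)$. If $j=0$
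or the run never reaches position $j$, then $\rho_j(s)$ is empty. The run is thus
$\rho_1(s)\rho_2(s)\cdots$. The \emph{signature} of a configuration $x$ at level
$j$ is
\[
 K_j(x)=\{e\in E\mid x\text{ occurs in }\rho_j(e)\}.
\]
It is empty when the position of $x$ exceeds $j$. Also, $K_0((q,0))=\{q\}$. For
$j\ge1$ and $X\subseteq E$, let
\[
 F_j(X)=\{e\in E\mid (p,j-1)\text{ occurs in }\rho_j(e)
        \text{ for some }p\in X\cap Q^-\}.
\]
We need two facts: signatures are updated locally, and they grow along the run.

\begin{lemma}\label{lem:local}
Let $j\ge1$.
\begin{enumerate}
\item If $x$ is at a position less than $j$, then $K_j(x)=F_j(K_{j-1}(x))$.
\item The map $F_j$ and the sets $K_j((q,j))$, for $q\in Q$, can be computed from
  $(g_{j-1},a_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $\rho_j(e)$ consists of configurations at position $j$ and of
\emph{excursions}: whenever a transition at position $j$ leads to a backward
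state $p$, the excursion $\rho_{j-1}(p)$ follows. A backward state is entered
only by a left move. So the configurations $(p,j-1)$ of $\rho_j(e)$ with
$p\in Q^-$ are exactly the starting points of its excursions. This gives the
first assertion.

The behavior $g_{j-1}$ and the transitions on $\lend$ determine whether an
excursion returns to position $j$, and in which state. They likewise determine
whether the run reaches position $j$, and in which state it first does so.
Together with the transitions on $a_j$, this tells us which configurations at
position $j$ and which excursions occur in $\rho_j(e)$.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $x,y$ be consecutive configurations of an unbounded run, with $y=(q,i)$. Then
$K_j(x)\subseteq K_j(y)$ for all $j\ge i$, and the inclusion is strict for $j=i$.
\end{lemma}

\begin{proof}
If $x$ occurs in $\rho_j(e)$, then so does its successor $y$, since $y$ is at a
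position at most $j$. Moreover $\rho_i(q)$ is a factor of the run that starts at
$y$. It does not contain $x$, because the run repeats no configuration. Hence
$q\in K_i(y)\setminus K_i(x)$.
\end{proof}

\begin{example}
Let $T$ sweep three times over each $\#$-free block: rightwards in state $p$,
leftwards in state $q$, and rightwards in state $p'$. It passes the next $\#$ by
switching from $p'$ to $p$. On an input starting with $a\#$, the configurations
of $\rho_2(s)$ have the following signatures.
\[
\begin{array}{c|ccccc}
 x      & (p,2)     & (q,1)     & (q,0)   & (p',1)    & (p',2)\\ \hline
 K_2(x) & \{p,s\}   & \{p,s\}   & \{p,s\} & \{p,s\}   & \{p,p',s\}\\
 K_1(x) & \emptyset & \{q\}     & \{q\}   & \{q,p'\}  & \emptyset\\
 K_0(x) & \emptyset & \emptyset & \{q\}   & \emptyset & \emptyset
\end{array}
\]
Read from top to bottom, the sizes are $200$, $210$, $211$, $220$, $300$. They
increase lexicographically, which is why a sorted traversal recovers the order of
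the run.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:run}]
The names are the subsets of $E$ and one further name $\star$. This makes
$2(2^{n+1}+1)\le2^{n+3}$ wires.

\step{Construction}
We define a forest on the nodes $(r,j)$, with additional labeled leaves.
\begin{itemize}
\item Each configuration $x=(q,j)$ that has an outgoing transition is a leaf,
  labeled by this transition. Its parent is $(K_j(x),j)$.
\item For $X\subseteq E$, the parent of $(X,j-1)$ is $(F_j(X),j)$ if $s\notin X$,
  and $(\star,j)$ if $s\in X$.
\item The parent of $(\star,j-1)$ is $(\star,j)$.
\end{itemize}
Siblings are sorted by size, where labeled leaves and $\star$ have size $0$. In
particular, $(\star,j-1)$ is the first child of $(\star,j)$.

By Lemma~\ref{lem:local}(2), for $j\ge1$ the list of children of $(r,j)$ depends
only on $r$ and $(g_{j-1},a_j)$. For $j=0$ it depends only on $r$ and consists of
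labeled leaves. The tiles of $W$ attach these lists to the names on their right
side. In the tile of $\lend$, we then delete the edge between $\star\dn$ and
$\star\up$. The start wire is $\star\up$.

\step{Which leaves are read}
Let $D_j$ be the finite subtree rooted at $(\star,j)$. Its traversal first enters
$(\star,j),\dots,(\star,0)$ without reading anything, and then takes the deleted
edge. From there on it is an initial segment of the path of $W$. So $W$ reads the
labeled leaves of $D_1$, then those of $D_2\setminus D_1$, and so on, each once
and in the order of the forest.

Let $x$ be a labeled leaf at position $i$. By Lemma~\ref{lem:local}(1), its
ancestors are
\[
 (K_i(x),i),\ (K_{i+1}(x),i+1),\ \dots,\ (K_d(x),d),\
 (\star,d+1),\ (\star,d+2),\ \dots
\]
where $d$ is least such that $s\in K_d(x)$, that is, such that $x$ occurs in
$\rho_d(s)$. If there is no such $d$, then no ancestor is named $\star$. Hence
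$x$ is read if and only if it belongs to the run. A bounded run has finitely many
distinct configurations, so in that case the trace is finite, as required.

\step{In which order they are read}
Suppose that the run is unbounded. It repeats no configuration, so the labeled
leaves of $D_{d+1}\setminus D_d$ are exactly the configurations of $\rho_d(s)$.
The pieces $\rho_1(s),\rho_2(s),\dots$ are therefore read in the right order.

It remains to show that if $x,y$ are consecutive in $\rho_d(s)$, then $x$ is read
before $y$. Let $i\le d$ be the position of $y$. By Lemma~\ref{lem:grow}, there
is a largest $j$ with $i\le j\le d$ and $K_j(x)\ne K_j(y)$, and it satisfies
$|K_j(x)|<|K_j(y)|$. The position of $x$ is at most $i+1\le j+1$, so both leaves
have an ancestor at level $j+1$. It is the same node for both: it is named
$\star$ if $j=d$, and by their common signature otherwise.

The child of this node that leads to $y$ is $(K_j(y),j)$. The child that leads to
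$x$ is $(K_j(x),j)$, or $x$ itself if $x$ is at position $j+1$. In both cases its
size is smaller than $|K_j(y)|$, so $x$ is read first. The trace is thus the
sequence of transitions of the run.
\end{proof}

\section{Conclusion}

Two traversals, both sorted by size, make any deterministic two-way parity
transducer reversible. The only part of the construction that looks at outputs or
colors is Theorem~\ref{thm:rev}. For one-way machines, the outline construction
of~\cite{DFJL17,DGGGK24} remains more economical than Theorem~\ref{thm:behind},
since it is quadratic in the number of states rather than in the size of a
monoid. This costs nothing here, because the monoid of behaviors has only
$(n+1)^n$ elements at most. Our bound is still exponential, and it does not
settle the conjecture of~\cite{DFJL17} that polynomially many states suffice over
finite words.

\end{document}
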